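\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\res}{res}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Paths on a cylinder and $\W_n$ characters]
{Quantum continuous $\gl_\infty$: Paths on a cylinder and $\W_n$ characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
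Feigin, Feigin, Jimbo, Miwa and Mukhin found irreducible modules over quantum continuous $\gl_\infty$ which have the characters of the $\W_n$ minimal models. We give a short self-contained proof of their theorem. A basis vector is a family of disjoint paths on a cylinder, and the signed count of the corners of these paths governs the action, the spectrum and the character.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E$ be quantum continuous $\gl_\infty$, now usually called quantum toroidal $\gl_1$. Fix $n\ge2$ and non-negative integers $a_i,b_i$, where $i\in\Z/n\Z$. We call an $n$-tuple of partitions $\bla=(\la^{(1)},\dots,\la^{(n)})$ \emph{admissible} if
\begin{equation}\label{adm}
\la^{(i)}_s\ge\la^{(i+1)}_{s+b_i}-a_i\qquad(i\in\Z/n\Z,\ s\ge1).
\end{equation}
The main result of \cite{FFJMM2} (Proposition 3.7 and Theorems 3.8, 4.5 there) concerns a tensor product of $n$ Fock modules at a resonance of the parameters. It says that the matrix coefficients between admissible tuples define an irreducible tame highest weight $\E$-module, whose character is that of a $\W_n$ minimal model representation times that of one free boson. We prove all of this in Theorems \ref{module} and \ref{character}. The assumptions $p>n$ and $p'>n$ made in \cite{FFJMM2} are not needed.

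The original construction passes through vector representations, the Fock modules of \cite{FFJMM1}, generic tensor products and two successive specializations. Tameness is proved by a case analysis of cancellations between zeros and poles. The character is found by bounding the lengths of the partitions, solving a system of recursions and taking a limit.

A second route to the character is known. Admissible tuples were studied by Burge \cite{B} for $n=2$, and in general they are cylindric partitions in the sense of Gessel and Krattenthaler \cite{GK}. These authors count bounded cylindric partitions by applying the involution of \cite{L,GV} to paths on a cylinder, and obtain a sum of determinants of $q$-binomial coefficients. Foda and Welsh \cite{FW} observed that a limit of this sum gives the $\W_n$ character. For the non-cyclic version of \eqref{adm}, infinite paths with regularized edge weights were used in \cite{BFM}. On the algebraic side, the eigenvalues in a Fock module are written as products over corners in \cite{FJMM}. Freitas and Mukhin \cite{FM}, following \cite{MY}, describe tame modules of quantum toroidal $\gl_m$ with generic parameters by non-intersecting paths. They relate non-intersection to the absence of double poles, and they also construct the modules from explicit matrix coefficients.

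We take the paths, the involution and the product over corners from these works. The simplification comes from using a single object for the whole theorem. At the resonance the spectral parameters themselves form a cylinder, and we let $D(v)$ be the signed number of corners of the paths at its point $v$. The regularity of the matrix coefficients and the poles of the eigenvalues are then seen in one unit square. Tameness says that disjoint paths are determined by their corners. The first two moments of $D$ give the winding number and the conformal weight, so the involution produces the $\W_n$ character directly, without bounds, recursions or limits. The relations of $\E$ are checked on the final module, and the cubic ones reduce to a $3\times3$ determinant which vanishes for dimension reasons. No auxiliary module and no result of the papers above is used in the proofs.

Section \ref{alg sec} contains the definitions. We construct the module in Section \ref{mod sec} and compute its character in Section \ref{char sec}.

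\section{Quantum continuous $\gl_\infty$}\label{alg sec}

This section fixes the notation and the formulas for the action.

\subsection{Algebra}
Let $q_1q_2q_3=1$, and put $g(z,w)=\prod_{k=1}^3(z-q_kw)$ and $\delta(z)=\sum_{k\in\Z}z^k$. The algebra $\E$ is generated by the coefficients of
\[
e(z)=\sum_{k\in\Z}e_kz^{-k},\qquad f(z)=\sum_{k\in\Z}f_kz^{-k},\qquad
\psi^\pm(z)=\sum_{\pm k\ge0}\psi^\pm_kz^{-k}
\]
and by the inverses of $\psi_0^\pm$. All the $\psi^\pm_k$ commute, and
\begin{gather}
g(z,w)\psi^\pm(z)e(w)=-g(w,z)e(w)\psi^\pm(z),\label{pe}\\
g(w,z)\psi^\pm(z)f(w)=-g(z,w)f(w)\psi^\pm(z),\label{pf}\\
g(1,1)\,[e(z),f(w)]=\delta(z/w)\bigl(\psi^+(z)-\psi^-(z)\bigr),\label{ef}\\
g(z,w)e(z)e(w)=-g(w,z)e(w)e(z),\qquad [e_0,[e_1,e_{-1}]]=0,\label{ee}\\
g(w,z)f(z)f(w)=-g(z,w)f(w)f(z),\qquad [f_0,[f_1,f_{-1}]]=0.\label{ff}
\end{gather}
The generators $e_k,f_k,\psi^\pm_k$ have degrees $1,-1,0$. A module is \emph{tame} if it is a direct sum of one-dimensional joint eigenspaces of the $\psi^\pm_k$. It is a \emph{highest weight module} if it is generated by a joint eigenvector killed by $f(z)$. The eigenvalue of $\psi^\pm(z)$ on this vector is the highest weight.

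\subsection{Resonance}
Set $p'=\sum_{i=1}^n(a_i+1)$ and $p=\sum_{i=1}^n(b_i+1)$. As in \cite{FFJMM2}, we assume that $p\ne p'$ and that for integers $x,y$
\begin{equation}\label{resonance}
q_1^xq_3^y=1\iff(x,y)\in\Z(p',p).
\end{equation}
In particular, no $q_k$ is a root of unity. Fix $u\in\C^\times$ and define $x_i,y_i,u_i$ for $i\in\Z$ by
\[
x_1=y_1=0,\qquad x_i-x_{i+1}=a_i+1,\qquad y_i-y_{i+1}=b_i+1,\qquad u_i=uq_1^{x_i}q_3^{y_i}.
\]
Then $(x_{i+n},y_{i+n})=(x_i,y_i)-(p',p)$ and $u_{i+n}=u_i$.

\subsection{Matrix coefficients}
A \emph{box} is a triple $B=(i,s,t)$ with $i\in\Z/n\Z$ and $s,t\ge1$. It lies in the \emph{row} $(i,s)$ and has \emph{position} $v_B=u_iq_1^{t-1}q_3^{s-1}$. Rows are ordered lexicographically, with $1\le i\le n$. We identify $\bla$ with the finite set of boxes such that $t\le\la^{(i)}_s$, and write $|\bla|$ for their number. For admissible $\bla$, a box $B\notin\bla$ is \emph{addable} if $\bla+B$ is admissible, and a box $B\in\bla$ is \emph{removable} if $\bla-B$ is admissible.

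Introduce the rational functions
\begin{gather*}
\theta_v(z)=\frac{z-q_2v}{z-v},\qquad
\gamma_v(z)=\frac{\theta_v(z)}{\theta_{q_3v}(z)}=\frac{(z-q_2v)(z-q_3v)}{(z-v)(z-q_1^{-1}v)},\\
\varphi(z,v)=\frac{\gamma_{q_1v}(z)}{\gamma_v(z)}=-\frac{g(v,z)}{g(z,v)}.
\end{gather*}
To the row $(i,s)$ of $\bla$ attach the factor $\gamma_v$ with $v=u_iq_1^{\la^{(i)}_s}q_3^{s-1}$. Adding a box $B$ multiplies the factor of its row by $\varphi(z,v_B)$. Let $\psi_\bla$ be the product of the factors of all rows. Let $\psi^<_{\bla,B}$ and $\psi^>_{\bla,B}$ be the products over the rows before and after the row of $B$. In these products, a telescoping tail $\gamma_v\gamma_{q_3v}\gamma_{q_3^2v}\cdots$ coming from empty rows is defined to be $\theta_v$. For addable $B$ put
\[
E(\bla,B)=\frac{\psi^<_{\bla,B}(v_B)}{1-q_1},\qquad
F(\bla,B)=\frac{q_1\,\psi^>_{\bla,B}(v_B)}{1-q_1}.
\]

Let $\M$ be the vector space with basis $\ket\bla$, where $\bla$ is admissible, graded by $|\bla|$. Let $\psi^+(z)$ and $\psi^-(z)$ multiply $\ket\bla$ by the expansions of $\psi_\bla(z)$ at $\infty$ and at $0$, and set
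\begin{equation}\label{action}
\begin{aligned}
e(z)\ket\bla&=\sum_{B\ \mathrm{addable}}E(\bla,B)\,\delta(v_B/z)\,\ket{\bla+B},\\
f(z)\ket\bla&=\sum_{B\ \mathrm{removable}}F(\bla-B,B)\,\delta(v_B/z)\,\ket{\bla-B}.
\end{aligned}
\end{equation}
These are the formulas for the Fock modules $\mathcal F(u_1),\dots,\mathcal F(u_n)$ combined by the comultiplication rule, see \cite[Section 2]{FFJMM2}, and restricted to admissible tuples. Thus $\M$ with these operators is the $\M^{p',p}_{\bs a,\bs b}(u)$ of that paper.

\section{Construction of the module}\label{mod sec}

In this section we show that the above formulas make sense and turn $\M$ into an irreducible tame $\E$-module.

\subsection{Paths on a cylinder}
A \emph{path} in $\Z^2$ is a doubly infinite sequence of unit steps, each going down or to the right, which starts with a vertical ray and ends with a horizontal ray. If these rays have abscissa $x$ and ordinate $y$ respectively, we call $(x,y)$ the \emph{base} of the path. Paths with base $(x,y)$ correspond bijectively to partitions $\la$: the down step ending at height $y+s-1$ has abscissa $x+\la_s$.

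Let $\Gamma=\Z^2/\Z(p',p)$. A \emph{path on} $\Gamma$ is the image of a path in $\Z^2$. It has a base in $\Gamma$ and a partition. The function
\[
\ell(x,y)=px-p'y
\]
is well defined on $\Gamma$ and increases at every step, so a path on $\Gamma$ visits no point twice.

For a tuple $\bla$ and $i\in\Z$, let $L_i$ be the path with base $(x_i,y_i)$ and partition $\la^{(i)}$. The images of $L_1,\dots,L_n$ on $\Gamma$ are the \emph{paths of} $\bla$. Their lifts to $\Z^2$ are exactly the $L_i$, $i\in\Z$.

\begin{lem}\label{disjoint}
{\rm(i)} If two paths in $\Z^2$ with bases $(x,y)$, $(x',y')$ are disjoint and $x'<x$, then $y'<y$.

{\rm(ii)} A tuple is admissible if and only if its paths on $\Gamma$ are pairwise disjoint.
\end{lem}
\begin{proof}
Write $L'<L$ if $L'$ lies strictly to the left of $L$ at every integer height reached by both. This implies $y'<y$, since $L'$ is unbounded to the right at height $y'$. Hence the relation is transitive. If $x'<x$, then $L'$ is to the left of $L$ at large heights, and by descending one unit at a time we see that the paths are disjoint if and only if $L'<L$. This proves (i).

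At height $y_i+s-1$, the leftmost point of $L_i$ has abscissa $x_i+\la^{(i)}_s$ and the rightmost point of $L_{i+1}$ has abscissa $x_{i+1}+\la^{(i+1)}_{s+b_i}$. So \eqref{adm} says that $L_{i+1}<L_i$ for all $i\in\Z$, and (ii) follows.
\end{proof}

\subsection{Corners}
For a finite family of paths on $\Gamma$ and $v\in\Gamma$, set
\[
D(v)=\#\{\text{down steps ending at }v\}-\#\{\text{down steps starting at }v\}.
\]
A path contributes $1$ to $D(v)$ if it enters $v$ from above and leaves to the right, $-1$ if it enters from the left and leaves downwards, and $0$ otherwise. So $D$ has finite support.

By \eqref{resonance}, the map $(x,y)\mapsto uq_1^xq_3^y$ identifies $\Gamma$ with a subset of $\C^\times$. A row of $\bla$ with factor $\gamma_v=\theta_v/\theta_{q_3v}$ is then a down step from $q_3v$ to $v$. Therefore, for the paths of $\bla$,
\begin{equation}\label{corner}
\psi_\bla=\prod_{v\in\Gamma}\theta_v^{D(v)}.
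\end{equation}
Put $v^+=q_1q_3v=q_2^{-1}v$. Adding a box with position $v$ to a partition moves its path across one unit square:
\begin{equation}\label{flip}
(q_3v\to v\to q_1v)\quad\text{is replaced by}\quad(q_3v\to v^+\to q_1v).
\end{equation}
Call a point \emph{vacant} if no path visits it. Let $\bla$ be admissible. By Lemma \ref{disjoint}, the map $B\mapsto v_B$ identifies the addable boxes with the points $v$ such that $D(v)=1$ and $v^+$ is vacant. It identifies the removable boxes with the vacant points $v$ such that $D(v^+)=-1$.

\begin{lem}\label{local}
Let $\bla$ be admissible.
\begin{itemize}
\item[(i)] For addable $B$, the numbers $E(\bla,B)$ and $F(\bla,B)$ are finite and non-zero.
\item[(ii)] The poles of $\psi_\bla$ are simple, and $B\mapsto v_B$ is a bijection from the set of addable and removable boxes to the set of poles.
\item[(iii)] No other admissible tuple has the same function $\psi_\bla$.
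\end{itemize}
\end{lem}
\begin{proof}
(i) Let $v=v_B$. The down steps in the other rows are common to $\bla$ and $\bla+B$. They avoid $v^+$, which is vacant for $\bla$, and $v$, which is vacant for $\bla+B$. So $\psi^<_{\bla,B}$ and $\psi^>_{\bla,B}$ are finite products of functions $\theta_c^{\pm1}$ with $c\ne v,v^+$. Each of these is regular and non-zero at $v$.

(ii) By \eqref{corner}, the order of the pole at $v$ is $D(v)-D(v^+)$. As the paths are disjoint, it can be positive only if $D(v)=1$ or $D(v^+)=-1$. Let $D(v)=1$, so that a path runs $q_3v\to v\to q_1v$. A path through $v^+$ can then use neither of the steps $q_3v\to v^+\to q_1v$, and so gives $D(v^+)=1$. Thus the order is $1$ if $v^+$ is vacant, and $0$ otherwise. Likewise, if $D(v^+)=-1$, a path through $v$ can use neither of the steps $q_3v\to v\to q_1v$, and so gives $D(v)=-1$. Thus the order is $1$ if $v$ is vacant, and $0$ otherwise.

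(iii) The function $\psi_\bla$ determines all differences $D(v)-D(q_2^{-1}v)$. They determine $D$, since $D$ has finite support and $q_2$ is not a root of unity. Each path is now recovered by coming down its initial ray and turning exactly at the points where $D\neq0$.
\end{proof}

\subsection{Relations}
Define commuting injective maps on the set of boxes by
\begin{gather*}
T_1(i,s,t)=(i,s,t+1),\qquad T_3(i,s,t)=(i,s+1,t),\\
T_2(i,s,t)=(i+1,s+b_i,t+a_i).
\end{gather*}
The map $T_k$ multiplies positions by $q_k$. A finite set of boxes is an admissible tuple if and only if it contains $B$ whenever it contains some $T_kB$. In particular, unions and intersections of two admissible tuples are admissible.

Let $T=T_1T_2T_3$. Of two boxes with the same position, one is the image of the other under a power of $T$. Indeed, we can lift their indices $i$ to $\Z$ so that they have the same point $(x_i+t,y_i+s)\in\Z^2$, and $T$ raises $i$ by one while fixing this point.

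Let $\bla\subset\bmu$ be admissible. An ordering $B_1,\dots,B_m$ of $\bmu\setminus\bla$ is \emph{allowed} if all the sets $\bla+B_1+\dots+B_j$ are admissible.

\begin{lem}\label{order}
For $m\le3$, an ordering is allowed if and only if $\prod_{j<k}g(v_{B_j},v_{B_k})\ne0$.
\end{lem}
\begin{proof}
If the ordering is not allowed, some box $T_kB$ precedes $B$, and the product contains $g(q_kv_B,v_B)=0$.

Suppose that the ordering is allowed, $A$ precedes $B$, and $v_A=q_kv_B$. Then $A$ and $T_kB$ have the same position. We cannot have $A=T^rT_kB$ with $r\ge0$, since an admissible tuple containing $A$ would then contain $B$. So $T_kB=T^rA$ with $r\ge1$, that is, $B=T^{r-1}T_{k'}T_{k''}A$, where $\{k,k',k''\}=\{1,2,3\}$. The four distinct boxes $A$, $T_{k'}A$, $T_{k''}A$, $T_{k'}T_{k''}A$ lie in $\bmu$ because $B\in\bmu$, and lie outside $\bla$ because $A\notin\bla$. This contradicts $m\le3$.
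\end{proof}

Two distinct addable boxes $A,B$ lie in different rows and can be added in either order. So $\kappa=\varphi(v_B,v_A)=\varphi(v_A,v_B)^{-1}$ is finite and non-zero. If the row of $A$ comes first, the definitions give
\begin{equation}\label{exchange}
\begin{aligned}
E(\bla+A,B)&=\kappa\,E(\bla,B),&\qquad E(\bla+B,A)&=E(\bla,A),\\
F(\bla+A,B)&=F(\bla,B),& F(\bla+B,A)&=\kappa^{-1}F(\bla,A).
\end{aligned}
\end{equation}

\begin{prop}\label{relations}
The operators $e(z),f(z),\psi^\pm(z)$ make $\M$ a graded $\E$-module.
\end{prop}
\begin{proof}
The operators are well defined by Lemma \ref{local}(i), and they have the required degrees. Relations \eqref{pe} and \eqref{pf} follow from $\psi_{\bla+B}(z)=\varphi(z,v_B)\psi_\bla(z)$.

\emph{Relation \eqref{ef}.} An off-diagonal matrix coefficient of $[e(z),f(w)]$ can only join tuples $\bla+B$ and $\bla+A$, where $\bla$ is their intersection. It is a multiple of
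\[
E(\bla,A)F(\bla,B)-E(\bla+B,A)F(\bla+A,B),
\]
which vanishes by \eqref{exchange}, whichever row comes first.

For the diagonal coefficients, note that $\gamma_{q_1v}\,dz/z$ and $-\gamma_v\,dz/z$ both have residue $q_1g(1,1)/(1-q_1)^2$ at $z=v$. Hence, for addable $B$,
\[
g(1,1)E(\bla,B)F(\bla,B)=\res_{z=v_B}\psi_{\bla+B}\frac{dz}z=-\res_{z=v_B}\psi_\bla\frac{dz}z .
\]
By \eqref{action} and Lemma \ref{local}(ii), it follows that
\[
g(1,1)\bra\bla[e(z),f(w)]\ket\bla=\delta(z/w)\sum_{\text{poles }v}\Bigl(\res_{z=v}\psi_\bla\frac{dz}z\Bigr)\delta(v/z).
\]
The function $\psi_\bla$ has simple poles and is regular at $0$ and $\infty$. By partial fractions, the last sum is the difference of its expansions at $\infty$ and at $0$.

\emph{Relations \eqref{ee}.} Let $\bmu\setminus\bla$ consist of $m\le3$ boxes with positions $v_1,\dots,v_m$. We claim that for some constant $C$
\begin{equation}\label{amplitude}
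\bra\bmu e(z_m)\cdots e(z_1)\ket\bla
=C\prod_{j<k}g(z_j,z_k)\sum_{\sigma\in S_m}\sgn(\sigma)\prod_{j=1}^m\delta(v_{\sigma(j)}/z_j).
\end{equation}
By Lemma \ref{order}, the non-zero terms on both sides are indexed by the allowed orderings. Any two allowed orderings are connected, through allowed orderings, by interchanges of neighbors: bring the first box of one to the front of the other, and repeat. When neighbors $B,A$ are replaced by $A,B$, the coefficient on the right is multiplied by $-g(v_A,v_B)/g(v_B,v_A)$. By \eqref{exchange}, so is the coefficient on the left. This proves \eqref{amplitude}.

For $m=2$, formula \eqref{amplitude} shows that $g(z,w)e(z)e(w)$ is antisymmetric in $z,w$, which is the quadratic relation. For $m=3$, put
\[
h(z,w)=\Bigl(\frac wz-\frac zw\Bigr)\bigl(g(z,w)+g(w,z)\bigr),\qquad g_{jk}=g(v_j,v_k),\qquad h_{jk}=h(v_j,v_k).
\]
Grouping the terms according to the box added by $e_0$, we obtain
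\[
\bra\bmu[e_0,[e_1,e_{-1}]]\ket\bla
=C\sum_{\mathrm{cyclic}}h_{12}(g_{13}g_{23}-g_{31}g_{32})
=C\det\begin{pmatrix}h_{12}&g_{12}&g_{21}\\ h_{23}&g_{23}&g_{32}\\ h_{31}&g_{31}&g_{13}\end{pmatrix}.
\]
Let $V$ be the three-dimensional space spanned by $z^3-w^3$, $z^2w$, $zw^2$. It contains $g(z,w)$ and $g(w,z)$, since $q_1q_2q_3=1$. It also contains $h$, which is a scalar multiple of $(z^2-w^2)(z+w)$. So the columns of the matrix lie in the image of the map $V\to\C^3$ given by evaluation at $(v_1,v_2)$, $(v_2,v_3)$, $(v_3,v_1)$. This map kills the non-zero element
\[
(v_2z-v_1w)(v_3z-v_2w)(v_1z-v_3w)\in V,
\]
so the determinant is zero.

\emph{Relations \eqref{ff}.} The transpose of $f(z)$ has the same form as $e(z)$, with $F$ in place of $E$. By \eqref{exchange}, an interchange of neighbors changes the product of the $F$'s by the same factor as the product of the $E$'s. So the transpose satisfies \eqref{amplitude} and hence \eqref{ee}. Transposing back gives \eqref{ff}.
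\end{proof}

\begin{rem}
The vanishing of the cyclic sum is the known fact that the cubic relation holds in the shuffle algebra, see \cite{N,T}. The argument given for it is the classical collinearity of three points with product $1$ on a nodal cubic.
\end{rem}

\begin{thm}\label{module}
The $\E$-module $\M$ is tame and irreducible. It is a highest weight module with highest weight $\prod_{i=1}^n(z-q_2u_i)/(z-u_i)$.
\end{thm}
\begin{proof}
Tameness is Lemma \ref{local}(iii). It implies that a non-zero submodule contains a basis vector.

Every non-empty admissible $\bla$ has a removable box. Otherwise we could apply the maps $T_k$ indefinitely without leaving $\bla$, and some box would recur. Since $T_1,T_3$ increase $s+t$ and $T_2$ does not decrease it, this box would be fixed by a positive power of $T_2$. But $q_2$ is not a root of unity.

Thus every admissible tuple is joined to the empty one by removals of boxes. By Lemma \ref{local}(i) and tameness, a submodule contains $\ket\bla$ if and only if it contains $\ket{\bla+B}$. So $\M$ is irreducible. The empty tuple is killed by $f(z)$ and has eigenvalue $\prod_i\theta_{u_i}$.
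\end{proof}

\section{Characters}\label{char sec}

We now count the admissible tuples, using the same function $D$.

\subsection{The $\W_n$ characters}
Let $\bs x=(x_1,\dots,x_n)$ and $\bs y=(y_1,\dots,y_n)$. Let $Q=\{\alpha\in\Z^n\mid\sum_i\alpha_i=0\}$ and $(q)_\infty=\prod_{k\ge1}(1-q^k)$. For $\sigma\in S_n$ and $\alpha\in\Z^n$ set
\begin{align}
d(\sigma,\alpha)&=\frac{|p\bs x-p'(\sigma\bs y+p\alpha)|^2-|p\bs x-p'\bs y|^2}{2pp'}\label{d}\\
&=\frac{pp'}2(\alpha,\alpha)+(p'\sigma\bs y-p\bs x,\alpha)+(\bs y-\sigma\bs y,\bs x),\notag
\end{align}
and let
\[
\overline\chi=\sum_{\sigma\in S_n}\sum_{\alpha\in Q}\sgn(\sigma)\,q^{d(\sigma,\alpha)}.
\]
Consider the $\widehat{\mathfrak{sl}}_n$ weights $\bs\eta=\sum_ia_i\omega_i$ and $\bs\xi=\sum_ib_i\omega_i$. The finite parts of $\bs\eta+\rho$ and $\bs\xi+\rho$ equal $\bs x$ and $\bs y$ up to multiples of $(1,\dots,1)$, which do not affect $d$ when $\alpha\in Q$. So $\overline\chi$ is the series $\overline\chi^{p',p}_{\bs\eta,\bs\xi}$ of \cite[Section 4.2]{FFJMM2}. For coprime $p,p'$, the series $\overline\chi/(q)_\infty^{n-1}$ is the normalized character of the representation with labels $(\bs\eta,\bs\xi)$ in the $(p',p)$ minimal model of the $\W_n$ algebra of $\mathfrak{sl}_n$ type \cite{FKW}.

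\subsection{The character of $\M$}

\begin{lem}\label{moments}
For a single path on $\Gamma$ with base $c$ and partition $\la$,
\[
\sum_vD(v)\ell(v)=\ell(c),\qquad \sum_vD(v)\ell(v)^2=\ell(c)^2+2pp'|\la|.
\]
\end{lem}
\begin{proof}
For the empty partition the only corner is $c$. The move \eqref{flip} raises $D$ by one at $q_1v$ and $q_3v$, and lowers it by one at $v$ and $v^+$. At these four points $\ell$ takes the values $l+p$, $l-p'$, $l$, $l+p-p'$, where $l=\ell(v)$. So the first sum is unchanged and the second grows by $2pp'$.
\end{proof}

\begin{thm}\label{character}
The character of $\M$ is
\[
\sum_{\bla\ \mathrm{admissible}}q^{|\bla|}=\frac1{(q)_\infty}\cdot\frac{\overline\chi}{(q)_\infty^{n-1}}.
\]
\end{thm}
\begin{proof}
A \emph{configuration} is an $n$-tuple of paths on $\Gamma$ such that the initial ray of the $i$-th path has abscissa $x_i$ modulo $p'$, and the final rays have ordinates $y_1,\dots,y_n$ modulo $p$ in some order. These $n$ residues are distinct. Hence there are unique $\sigma\in S_n$ and $\alpha\in\Z^n$ such that the $i$-th path has base $(x_i,(\sigma\bs y+p\alpha)_i)$ for each $i$. Configurations therefore correspond to triples $(\sigma,\alpha,\bla)$, where $\bla$ is an arbitrary $n$-tuple of partitions, and
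\begin{equation}\label{signed}
\frac{\overline\chi}{(q)_\infty^n}=\sum_{\substack{\text{configurations}\\ \text{with }\alpha\in Q}}\sgn(\sigma)\,q^{d(\sigma,\alpha)+|\bla|}.
\end{equation}
By \eqref{d}, each power of $q$ occurs finitely many times. Lemma \ref{moments} gives
\begin{align*}
\sum_vD(v)\ell(v)&=\sum_{i=1}^n(px_i-p'y_i)-pp'\sum_{i=1}^n\alpha_i,\\
\sum_vD(v)\ell(v)^2&=|p\bs x-p'\bs y|^2+2pp'\bigl(d(\sigma,\alpha)+|\bla|\bigr).
\end{align*}
So both the condition $\alpha\in Q$ and the exponent in \eqref{signed} depend only on $D$.

We now apply the involution of \cite{L,GV,GK}. Number the points of $\Gamma$ by the positive integers. If the paths of a configuration are not disjoint, take the first point visited more than once. Take the two paths through it with the smallest indices, and exchange their parts after this point. The multisets of visited points and of steps are unchanged, and so is the set of indices of the paths through the chosen point. Hence this is an involution which preserves $D$. It exchanges two final rays, so it changes the sign of $\sigma$. Only disjoint configurations therefore remain in \eqref{signed}.

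Consider a disjoint configuration with $\alpha\in Q$. The lifts of its paths to $\Z^2$ are pairwise disjoint and have bases $(x_i,y_{\pi(i)})$, $i\in\Z$, for a bijection $\pi:\Z\to\Z$. By Lemma \ref{disjoint}(i), $\pi$ is increasing, so $\pi(i)=i+k$ for some $k$. We have $\sum_{i=1}^n(y_{i+k}-y_i)=p\sum_i\alpha_i=0$, and the sequence $y_i$ is strictly decreasing, so $k=0$. Thus $\sigma=1$ and $\alpha=0$, and $d(\sigma,\alpha)=0$. By Lemma \ref{disjoint}(ii), the remaining configurations are exactly the admissible tuples, and each contributes $q^{|\bla|}$.
\end{proof}

\begin{rem}
In \cite[Theorem 4.5]{FFJMM2} the $\W_n$ character is displayed without its denominator $(q)_\infty^{n-1}$. The limit of Proposition 4.4 of that paper, from which the theorem is deduced, contains this denominator and agrees with the formula above.
\end{rem}

\end{document}
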